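\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}
\usepackage[margin=28truemm]{geometry}

\title{Log Iitaka conjecture at the level of log canonical rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{cons}[thm]{Construction}
\newtheorem{exam}[thm]{Example}
\newtheorem{step}{Step}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\BB}{\mathbf{B}}
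\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{abstract}
We refine the log Iitaka conjecture to a theorem on log canonical rings. If the base and the fiber have non-negative log Kodaira dimension, then the log canonical model of the fiber maps finitely to that of the total space, and it is a Galois cover of the normalization of its image. We deduce a sharp product inequality for log plurigenera and determine when equality holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\CC$.

The plurigenera of a variety are the dimensions of the graded pieces of its canonical ring, and the Kodaira dimension records their order of growth. The Iitaka conjecture compares these orders for the total space, the fiber and the base of a fibration. Its classical cases include bases of general type (Viehweg \cite{V}) and fibers with good minimal models (Kawamata \cite{Ka1}). The version for open varieties reads as follows.

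\begin{conj}[see {\cite[Conjecture 1.2]{F1}}]\label{conj}
Let $(X,\Delta_X)$ and $(Y,\Delta_Y)$ be projective log smooth pairs with reduced boundaries, and let $f\colon X\to Y$ be a contraction with $f^{-1}(\Supp\Delta_Y)\subset\Supp\Delta_X$. If $F$ is a sufficiently general fiber and $\Delta_F=\Delta_X|_F$, then
$$\kappa(X,K_X+\Delta_X)\geq\kappa(F,K_F+\Delta_F)+\kappa(Y,K_Y+\Delta_Y).$$
\end{conj}

This is now a theorem. It was proved
\begin{itemize}
\item for big $K_F+\Delta_F$ by Kov\'acs--Patakfalvi \cite{KP},
\item for abundant $K_F+\Delta_F$ by Hashizume \cite[Theorem 1.2]{H}, and
\item in general, together with Campana's orbifold version, by OpenAI \cite{O1}.
\end{itemize}
See also \cite{O2} for the inequality with variation and \cite{FX} for an analytic proof without boundary. These results bound the exponent of growth of the plurigenera of $X$. Kawamata \cite{Ka2} bounded the leading coefficient when there is no boundary and both $F$ and $Y$ are of general type, and he expected equality to force isotriviality. His formula and its case of equality were studied further in \cite{CJPW, CP}.

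In this paper we compare the rings themselves, in all Kodaira dimensions. For a projective lc pair $(X,\Delta)$ we put $P_m(X,\Delta)=h^0(X,m(K_X+\Delta))$, and we denote by $X^c$ the log canonical model, that is, the $\Proj$ of the log canonical ring. Limits are taken over sufficiently divisible $m$.

\begin{thm}\label{thmlog}
In the situation of Conjecture \ref{conj}, assume $\kappa(F,K_F+\Delta_F)\geq0$ and $\kappa(Y,K_Y+\Delta_Y)\geq0$.
\begin{enumerate}
\item Restriction of forms to $F$ defines a finite morphism $F^c\to X^c$. The normalization of its image is $F^c/G$ for a finite group $G\subset\Aut(F^c)$.
\item The following limit exists in $(0,\infty]$, and
$$\lim_{m\to\infty}\frac{P_m(X,\Delta_X)}{P_m(F,\Delta_F)\,P_m(Y,\Delta_Y)}\geq\frac1{|G|}.$$
\item Equality holds if and only if $(f,K_Y+\Delta_Y)$ splits. In that case the log canonical models of the sufficiently general fibers are isomorphic to one another.
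\end{enumerate}
\end{thm}

Splitting means that, for a Galois cover $\pi\colon Y'\to Y$ with group $\Gamma$, one has
$$H^0(X,m(K_X+\Delta_X))\simeq\bigl(H^0(F,m(K_F+\Delta_F))\otimes H^0(Y',m\pi^*(K_Y+\Delta_Y))\bigr)^\Gamma$$
compatibly with $f$. The precise formulation is Definition \ref{defsplit}. Conjecture \ref{conj} amounts to the assertion that the limit in (2) is not zero. Over a base of log general type we obtain Kawamata's formula for pairs, with fibers of any non-negative Kodaira dimension.

\begin{cor}\label{cor}
If $K_Y+\Delta_Y$ is big in Theorem \ref{thmlog}, then $G$ is trivial. If in addition the log canonical models of the sufficiently general fibers are not all isomorphic, then there is $\delta>0$ such that $P_m(X,\Delta_X)\geq(1+\delta)P_m(F,\Delta_F)P_m(Y,\Delta_Y)$ for all sufficiently divisible $m$.
\end{cor}

We derive these statements from two results on arbitrary lc pairs.

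\begin{setting}\label{set}
Let $f\colon X\to Y$ be a contraction of projective varieties with $\dim Y>0$. Let $(X,\Delta)$ be an lc pair and $(Y,\Delta_Y)$ a log smooth lc pair, both with rational coefficients. We assume that $K_X+\Delta$ has non-negative Iitaka dimension on a sufficiently general fiber, and that
\begin{equation}\tag{$*$}\label{star}
1-\coeff_Q\Delta\leq\ord_Q(f^*P)\cdot(1-\coeff_P\Delta_Y)
\end{equation}
for every component $P$ of $\Delta_Y$ and every prime divisor $Q\subset f^{-1}(P)$. We put
$$L=K_X+\Delta-f^*(K_Y+\Delta_Y).$$
\end{setting}

Condition \eqref{star} says that $f$ is an orbifold morphism in the sense of Campana. It holds in Conjecture \ref{conj}, and it is empty when $\Delta_Y=0$.

The first result is an extension theorem. It applies at every \emph{admissible} point of $Y$ (Definition \ref{defadm}). These include the sufficiently general points, and all points outside $\Delta_Y$ near which $(X,\Delta)$ is log smooth over $Y$. For the fiber $F$ over such a point we write
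$$R_m=H^0(F,m(K_F+\Delta_F))=H^0(F^c,\cO(m))$$
for sufficiently divisible $m$. We let $\Sigma_F\subsetneq F^c$ be the union of the images in $F^c$ of those lc places of $(F,\Delta_F)$ which do not dominate $F^c$.

\begin{thm}\label{thmext}
In Setting \ref{set}, let $M$ be a $\QQ$-divisor on $Y$, and let $F$ be the fiber over an admissible point $y$ outside the stable base locus of $M$. Let $I_{m,l}\subset R_m$ be the image of $H^0(X,mL+lf^*M)$ under restriction. Then there are a unique finite group $G_M$ of automorphisms of the polarized variety $F^c$, a $G_M$-stable ideal sheaf $\cJ\subset\cO_{F^c}$ cosupported in $\Sigma_F$, and an integer $m_0>0$ such that
$$H^0(F^c,\cJ(m))^{G_M}\subset I_{m,l}\subset R_m^{G_M}$$
for all positive multiples $m$ and $l$ of $m_0$. In particular, $I_{m,l}=R_m^{G_M}$ if $(F,\Delta_F)$ is klt. The group $G_M$ is trivial if $y$ is outside the augmented base locus of $M$.
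\end{thm}

It is important below that $\cJ$ does not depend on $m$, and that $l$ can be kept fixed while $m$ grows.

\begin{thm}\label{thmineq}
In Setting \ref{set}, let $M$ be a $\QQ$-divisor on $Y$ with $\kappa(Y,M)\geq0$, and let $F$ be a sufficiently general fiber.
\begin{enumerate}
\item We have
$$\lim_{m\to\infty}\frac{h^0(X,m(L+f^*M))}{P_m(F,\Delta_F)\,h^0(Y,mM)}\geq\frac1{|G_M|}.$$
\item Equality holds if and only if $(f,M)$ splits.
\item Let $G_0$ be the group attached to the zero divisor. For all sufficiently divisible $m$,
$$h^0(X,m(L+f^*M))\geq\dim R_m^{G_0}\cdot h^0(Y,mM).$$
\end{enumerate}
\end{thm}

Taking $\Delta_Y=0$ and comparing exponents in (1), we recover \cite[Theorem 1.4 (1)]{H}. One might hope that all forms on $F$ extend, or at least all $G_M$-invariant ones, or that $G_M$ comes from birational self-maps of $F$. Each of these statements is false, already in the situation of Conjecture \ref{conj}. Counterexamples are given in Section \ref{sec4}.

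We use two results from recent preprints. One is OpenAI's theorem on the existence of good minimal models, in the form proved in \cite{HJL}. The other is the b-semi-ampleness theorem of \cite{BFMT}. Thus we do not claim an independent proof of Conjecture \ref{conj}. Unlike \cite{O1}, we treat only projective varieties. The reduction to fibers of log general type follows the plan of \cite[Lemma 3.1]{H}, except that we may not decrease the boundary, since this changes the ring. We then compare with a stable family, as in \cite[Section 9]{KP}. The main point is that the comparison can be made in both directions with one and the same divisor on the base (Lemma \ref{lemcomp}). This divisor determines the group.

Section \ref{sec2} contains definitions, the results that we quote, and a positivity statement for stable families. The theorems and the corollary are proved in Section \ref{sec3}, and Section \ref{sec4} is devoted to examples.

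\section{Preliminaries}\label{sec2}

Our terminology for pairs is that of \cite{KM}. Divisors have rational coefficients and boundaries are effective. A \emph{contraction} is a projective surjective morphism of normal varieties with connected fibers. \emph{Sufficiently general} means outside a countable union of proper closed subsets. A statement holds for \emph{sufficiently divisible} $m$ if it holds for all positive multiples of some integer. The stable and augmented base loci are denoted by $\BB$ and $\BB_+$. We often use the same letter for a $\QQ$-Cartier divisor and its pullbacks.

A finite group of automorphisms of a polarized variety acts on the sections of all sufficiently divisible powers of the polarization. Any two linearizations agree in sufficiently divisible degrees, so the spaces of invariants in Theorem \ref{thmext} are well defined.

A \emph{divisorial valuation} is a positive rational multiple of $\ord_P$ for a prime divisor $P$ on a normal model. Its restriction to a subfield is trivial or divisorial, and its extensions to a finite extension field are divisorial. We write $\ld_{X,\Delta}(v)$ for the log discrepancy, extended homogeneously in $v$.

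\begin{lem}\label{lemgrowth}
Let $D$ be a $\QQ$-Cartier divisor on a normal projective variety with $\kappa=\kappa(D)\geq0$.
\begin{enumerate}
\item The limit of $h^0(mD)/m^\kappa$ exists, and it is finite and positive.
\item Let $v$ be a divisorial valuation and $\alpha\in\mathbb{R}$. Suppose that $v(s_0)<\alpha n$ for some nonzero $s_0\in H^0(nD)$, where $nD$ is Cartier. Let $W_m\subset H^0(mD)$ be subspaces on which $v\geq\alpha m-\beta$ for a constant $\beta$. Then there is $\delta>0$ such that $\dim W_m\leq(1-\delta)h^0(mD)$ for sufficiently divisible $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is due to Kaveh--Khovanskii \cite[Section 3]{KK}. Part (2) is in the spirit of \cite{FKL}. Intersecting with an ample divisor on a model that extracts $v$, we find $C$ such that $v(s)\leq Ci$ for all nonzero $s\in H^0(iD)$. Fix an integer $p>0$ with $pv(s_0)+C<\alpha(pn+1)$, and let $m=(pn+1)i$. The nonzero elements of $s_0^{pi}H^0(iD)$ satisfy $v\leq i(pv(s_0)+C)$. So this space meets $W_m$ trivially for large $i$. By (1), its dimension is asymptotic to $(pn+1)^{-\kappa}h^0(mD)$.
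\end{proof}

Next we recall the weight of a pluricanonical form (cf.~\cite{MN}). For a nonzero rational $m$-canonical form $\omega$ and $v=c\ord_P$, put $\wt_v(\omega)=c(\ord_P\omega+m)$. By the ramification formula, the weight is unchanged when we pass to a finite field extension and extend $v$. If $v$ has a center on a pair $(X,\Delta)$ and $m(K_X+\Delta)$ is Cartier, then
\begin{equation}\label{eqwt}
\wt_v(\omega)=v(\omega)+m\ld_{X,\Delta}(v),
\end{equation}
where $v(\omega)$ is the order of $\omega$ as a rational section of $\cO_X(m(K_X+\Delta))$.

\begin{lem}\label{lemadj}
Let $f\colon X\to Y$ be a contraction to a smooth variety, flat over a closed point $y$ and with normal fiber $F=X_y$. Let $\Delta\geq0$ be such that $K_X+\Delta$ is $\QQ$-Cartier. Let $\Omega=\sum\Omega_i$, where the $\Omega_i$ are defined near $y$ by a regular system of parameters. Let $x\in F$.
\begin{enumerate}
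\item $(X,\Delta+f^*\Omega)$ is lc at $x$ if and only if $F\not\subset\Supp\Delta$ and $(F,\Delta_F)$ is lc at $x$.
\item If $(F,\Delta_F)$ is klt at $x$, then $(X,\Delta)$ is klt and $(X,\Delta+f^*\Omega_1)$ is plt at $x$.
\item If $(F,\Delta_F)$ is lc, then a subvariety $C\subsetneq F$ is an lc center of $(F,\Delta_F)$ if and only if it is an lc center of $(X,\Delta+f^*\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
The preimages of the strata of $\Omega$ are normal near $F$. So (1) and (2) follow by repeated use of adjunction and its inversion (\cite{Kk}, \cite[Theorem 5.50]{KM}). For (3), take an effective Cartier divisor $A\supset C$ which contains neither $F$ nor any lc center of the two pairs that strictly contains $C$. For either pair, $C$ is an lc center exactly when adding $\epsilon A$ destroys log canonicity at the generic point of $C$ for all $\epsilon>0$. Now apply (1) to $\Delta+\epsilon A$.
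\end{proof}

\begin{defn}[Admissible point]\label{defadm}
In Setting \ref{set}, a closed point $y\in Y\setminus\Supp\Delta_Y$ is \emph{admissible} if
\begin{itemize}
\item $f$ is flat over $y$, the fiber $F=X_y$ is normal and is not contained in $\Supp\Delta$, and $(F,\Delta_F)$ is lc, and
\item the map $f_*\cO_X(m(K_X+\Delta))_y\to R_m$ is surjective for sufficiently divisible $m$.
\end{itemize}
\end{defn}

The second condition says that forms extend locally over $Y$. Sufficiently general points are admissible by generic base change. Points outside $\Delta_Y$ near which $(X,\Delta)$ is log smooth over $Y$ are admissible by \cite[Corollary 1.4]{HMX} and Theorem \ref{thmgmm} below.

\begin{defn}[Splitting]\label{defsplit}
In Setting \ref{set}, let $F$ be a sufficiently general fiber and $X_\eta$ the generic fiber. We say that $(f,M)$ \emph{splits} if there are
\begin{itemize}
\item a generically finite surjection $\pi\colon Y'\to Y$ from a normal projective variety such that $\CC(Y')/\CC(Y)$ is Galois, with group $\Gamma$,
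\item an action of $\Gamma$ on the graded $\CC$-algebra $\bigoplus_mR_m$, and
\item an isomorphism $\bigoplus_mH^0(X_\eta,mL)\simeq\bigoplus_m(R_m\otimes\CC(Y'))^\Gamma$ of graded $\CC(Y)$-algebras
\end{itemize}
which identifies $H^0(X,m(L+f^*M))$ with $(R_m\otimes H^0(Y',m\pi^*M))^\Gamma$. Here $m$ runs over the non-negative multiples of some positive integer.
\end{defn}

We now state the two recent results mentioned in the introduction.

\begin{thm}[OpenAI; see {\cite[Theorem 1.1]{HJL}}]\label{thmgmm}
Let $(X,\Delta)$ be an lc pair, projective over a quasi-projective variety $Y$, with $K_X+\Delta$ pseudo-effective over $Y$. Then $(X,\Delta)$ has a good minimal model over $Y$, and the map to this model extracts no divisors. In particular, the relative log canonical algebra is finitely generated.
\end{thm}

\begin{thm}[cf.~{\cite[Theorem 1.5]{BFMT}}]\label{thmcbf}
Let $\psi\colon X\to Z$ be a contraction of projective varieties and $(X,\Delta)$ an lc pair with $K_X+\Delta\sim_\QQ\psi^*D$. Let $\Omega$ be an effective Cartier divisor on $Z$. Then there is an lc pair $(Z,\Theta)$ with $K_Z+\Theta\sim_\QQ D$ and with the following properties.
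\begin{enumerate}
\item For every prime divisor $Q$ on $Z$ we have $1-\coeff_Q\Theta\leq t_Q$, where $t_Q$ is the lc threshold of $\psi^*Q$ over the generic point of $Q$.
\item On any open subset of $Z$ over which $(X,\Delta+\psi^*\Omega)$ is lc, the pair $(Z,\Theta+\Omega)$ is lc, and each of its lc centers is the image of an lc center of $(X,\Delta+\psi^*\Omega)$.
\end{enumerate}
\end{thm}

\begin{proof}
The cited theorem says that the moduli b-divisor of $\psi$ is b-semi-ample. Take a resolution $\nu\colon\tilde Z\to Z$ on which it descends, and write $\nu^*D\sim_\QQ K_{\tilde Z}+B_{\tilde Z}+M_{\tilde Z}$ with $B_{\tilde Z}$ the discriminant. We may assume that $\Supp B_{\tilde Z}\cup\nu^{-1}(\Omega)$ has simple normal crossings. Choose $M_{\tilde Z}\geq0$ general in its class, with coefficients less than one, and put $\Theta=\nu_*(B_{\tilde Z}+M_{\tilde Z})$. Then $(Z,\Theta)$ is lc and (1) holds.

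Adding $\psi^*\Omega$ to $\Delta$ adds $\nu^*\Omega$ to the discriminant. Hence $(\tilde Z,B_{\tilde Z}+\nu^*\Omega)$ is sub-lc over the open set in (2). Its lc places are the divisors over $Z$ with threshold zero, and each of these is dominated by an lc place of $(X,\Delta+\psi^*\Omega)$. Adding the general divisor $M_{\tilde Z}$ keeps the sub-pair sub-lc and creates no new lc places.
\end{proof}

For stable families we refer to \cite{Ko}. A stable family $h\colon(V,\Xi)\to T$ over a normal variety is flat and projective with connected slc fibers, and
$$\Lambda=K_{V/T}+\Xi$$
is $\QQ$-Cartier and $h$-ample. For sufficiently divisible $m$, the sheaf $\cE_m=h_*\cO_V(m\Lambda)$ is locally free and commutes with base change. We only use families with normal generic fiber. Then $V$ and its fiber powers are normal by Serre's criterion. We denote by $\Sigma\subsetneq V$ the union of the non-normal fibers and of the non-klt loci of the normal fibers. By inversion of adjunction, being lc or klt is an open condition in such families. Hence $\Sigma$ is closed.

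\begin{thm}\label{thmmod}
The following statements hold.
\begin{enumerate}
\item Stable pairs with given dimension, volume and denominator of the boundary form a proper Deligne--Mumford stack $\sM$ with projective coarse space $|\sM|$ \textup{(\cite[Chapter 8]{Ko}, \cite{KP})}. In particular, an isomorphism between the generic fibers of two stable families over a normal variety extends uniquely. There is a finite surjection from a scheme onto $\sM$ \textup{(\cite[Th\'eor\`eme 16.6]{LMB})}.
\item If $T$ is smooth and $P\subset T$ is a smooth divisor, then $(V,\Xi+h^*P)$ is lc \textup{(\cite[Chapter 4]{Ko})}.
\item If $T$ is projective, then $\Lambda$ is nef \textup{(\cite{F2}, \cite[Section 2]{PX})}. If moreover $T\to|\sM|$ is generically finite onto its image, then $\det\cE_m$ is big for sufficiently divisible $m$ \textup{(\cite[Theorem 7.1]{KP})}.
\end{enumerate}
\end{thm}

It is known that $\Lambda$ is big for families of maximal variation with normal generic fiber \cite[Proposition 2.15]{PX}. We need to locate its augmented base locus. For this we use Viehweg's fiber product method.

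\begin{prop}\label{propplus}
If $T$ is projective and $T\to|\sM|$ is finite, then $\BB_+(\Lambda)\subset\Sigma$.
\end{prop}

\begin{proof}
Since $\Lambda$ is nef, $\BB_+(\Lambda)$ is the union of the positive-dimensional subvarieties on which $\Lambda$ is not big. This is Nakamaye's theorem, proved for projective schemes in \cite{Bi}. So we take such a subvariety $W\not\subset\Sigma$ and derive a contradiction by showing that $\Lambda|_W$ is big. Pull back the family to a resolution of $h(W)$ and replace $W$ by its birational transform. Then $T$ is smooth, $W$ dominates $T$, and $T\to|\sM|$ is generically finite onto its image. We may assume $d=\dim T>0$. Fix a closed point $x\in W\setminus\Sigma$, put $t=h(x)$, and fix a very ample divisor $A_0$ on $T$.

Let $(V^{(i)},\Xi^{(i)})$ be the $i$-th fiber power. Its relative log canonical divisor $\Lambda^{(i)}$ is the sum of the pullbacks of $\Lambda$, so it is nef and relatively ample. Consequently $a\Lambda^{(i)}+a'A_0$ is ample for all $a,a'>0$.

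Choose $r$ such that $\lambda=\det\cE_r$ is big, and let $n$ be the rank of $\cE_r$. The subbundle $\det\cE_r\subset\cE_r^{\otimes n}$ gives an effective Cartier divisor $E\sim r\Lambda^{(n)}-\lambda$ on $V^{(n)}$ which does not contain the fiber over $t$. Pick a rational $\epsilon>0$ such that the fiber of $(V^{(n)},\Xi^{(n)}+\epsilon E)$ is klt at $(x,\dots,x)$. Then pick $q$ such that $\epsilon q$ is an integer and
$$A=\epsilon q\lambda-K_T-(d+1)A_0$$
is big. Let $E_q$ be the sum of the $q$ pullbacks of $E$ to $V^{(nq)}$, and let $\mathfrak{j}$ be the multiplier ideal of $(V^{(nq)},\Xi^{(nq)}+\epsilon E_q)$. A product of klt pairs is klt. By Lemma \ref{lemadj} (2), the ideal $\mathfrak{j}$ is therefore trivial at $(x,\dots,x)$.

For $m$ large and divisible and $1\leq i\leq d$, the divisor
$$m\Lambda^{(nq)}-A-iA_0-(K_{V^{(nq)}}+\Xi^{(nq)}+\epsilon E_q)\sim_\QQ(m-1-\epsilon r)\Lambda^{(nq)}+(d+1-i)A_0$$
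is ample. Moreover, $\mathfrak{j}(m\Lambda^{(nq)}-A)$ is generated over $T$ and has no higher direct images. By Nadel vanishing \cite[Theorem 9.4.17]{La}, its direct image is $0$-regular with respect to $A_0$. Thus $\mathfrak{j}(m\Lambda^{(nq)}-A)$ is globally generated. Restricting to the diagonal, we obtain a section of $mnq\Lambda-A$ which does not vanish at $x$.

Write $A\sim_\QQ\delta A_0+A_1$ with $\delta>0$ and $A_1\geq0$. Since $W$ dominates $T$, the divisor $(mnq+\delta)\Lambda|_W$ is $\QQ$-linearly equivalent to the sum of the ample divisor $\delta(\Lambda+A_0)|_W$ and an effective divisor. Hence $\Lambda|_W$ is big.
\end{proof}

\begin{lem}\label{lemlift}
In the situation of Proposition \ref{propplus}, let $V_t$ be a normal fiber, and let $\mathfrak{a}\subset\cO_V$ be an ideal sheaf which is trivial along $V_t\setminus\Sigma$. Then there is $a>0$ such that, for sufficiently divisible $m$, every section of $\cI_\Sigma^a\cdot\cO_{V_t}(m\Lambda)$ extends to a section of $\mathfrak{a}(m\Lambda)$ on $V$.
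\end{lem}

\begin{proof}
By Fujita vanishing \cite[Theorem 1.4.35]{La}, there is an ample Cartier divisor $A$ such that $H^1(V,\cI_{V_t}(A+N))=0$ for all nef Cartier divisors $N$. By Proposition \ref{propplus}, there is $n$ such that $S=H^0(V,\mathfrak{a}(n\Lambda-A))$ generates $\mathfrak{a}(n\Lambda-A)$ outside $\Sigma$. The base ideal $\mathfrak{b}\subset\cO_{V_t}$ of $S|_{V_t}$ then contains $\cI_\Sigma^a\cdot\cO_{V_t}$ for some $a$. Since $\Lambda|_{V_t}$ is ample, Serre vanishing shows that
$$S\otimes H^0(V_t,(m-n)\Lambda+A)\longrightarrow H^0(V_t,\mathfrak{b}(m\Lambda))$$
is surjective for large divisible $m$. The sections in the second factor extend to $V$ by the choice of $A$.
\end{proof}

\section{Proof of Theorem \ref{thmext}, Theorem \ref{thmineq}, Theorem \ref{thmlog} and Corollary \ref{cor}}\label{sec3}

We work in Setting \ref{set} and fix an admissible point $y$ with fiber $F$. We begin by passing to the relative log canonical model.

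\begin{lem}\label{lemred}
There are a contraction $g\colon Z\to Y$ and an lc pair $(Z,\Theta)$ satisfying \eqref{star} such that $L_Z=K_Z+\Theta-g^*(K_Y+\Delta_Y)$ is $g$-ample and the following hold.
\begin{enumerate}
\item The $\cO_Y$-algebras $\bigoplus f_*\cO_X(mL)$ and $\bigoplus g_*\cO_Z(mL_Z)$ are isomorphic in sufficiently divisible degrees. The isomorphism identifies $Z_y$ with $F^c$ and $H^0(Z_y,mL_Z)$ with $R_m$.
\item Over an open neighborhood $U$ of $y$ disjoint from $\Delta_Y$, the pair $(Z,\Theta)$ is a stable family with normal fibers.
\item The non-klt locus of $(Z_y,\Theta_y)$ is contained in $\Sigma_F$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\Omega$ on $Y$ as in Lemma \ref{lemadj}. Then $(X,\Delta+\Omega)$ is lc over a neighborhood of $y$.

\setcounter{step}{0}
\begin{step}
We construct $(Z,\Theta)$. By Theorem \ref{thmgmm}, there is a good minimal model $(X',\Delta')$ over $Y$. Let $\psi\colon X'\to Z$ be the contraction over $Y$ defined by $K_{X'}+\Delta'$. Apply Theorem \ref{thmcbf} to $\psi$ and $g^*\Omega$. This gives $\Theta$ and the isomorphism of algebras.

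Let $P$ be a component of $\Delta_Y$ and $Q\subset g^{-1}(P)$ a prime divisor. Take a prime divisor $Q'$ on $X'$ dominating $Q$, and let $e$ be its multiplicity in the pullback of $Q$. Since $Q'$ is also a divisor on $X$, we have
$$1-\coeff_Q\Theta\leq t_Q\leq\frac{1-\coeff_{Q'}\Delta'}{e}\leq\ord_Q(g^*P)(1-\coeff_P\Delta_Y).$$
This is \eqref{star} for $g$.
\end{step}

\begin{step}
By admissibility and the theorem on cohomology and base change, $f_*\cO_X(mL)$ is locally free at $y$ with fiber $R_m$. Hence $g$ is flat over $y$ and $Z_y=F^c$, which is normal. This completes (1).

Let $\mathfrak{b}_m$ be the base ideal of $m(K_X+\Delta)$ over $Y$, for a sufficiently divisible $m$. As $X'$ is a good minimal model, every divisorial valuation $v$ satisfies
\begin{equation}\label{eqld}
\ld_{X',\Delta'+\Omega}(v)=\ld_{X,\Delta+\Omega}(v)+\tfrac1m v(\mathfrak{b}_m).
\end{equation}
So $(X',\Delta'+\Omega)$ is lc over a neighborhood of $y$, and so is $(Z,\Theta+\Omega)$ by Theorem \ref{thmcbf}. By Lemma \ref{lemadj} (1), the pair $(Z_y,\Theta_y)$ is lc. Now (2) follows by openness.
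\end{step}

\begin{step}
Let $C\subsetneq Z_y$ be an lc center of $(Z_y,\Theta_y)$. By Lemma \ref{lemadj} (3) and Theorem \ref{thmcbf} (2), it is the image of an lc place $v$ of $(X',\Delta'+\Omega)$. By \eqref{eqld}, the center $C_X\subset F$ of $v$ on $X$ is an lc center of $(X,\Delta+\Omega)$, and $v(\mathfrak{b}_m)=0$. Thus $X\dashrightarrow Z$ is defined at the generic point of $C_X$, and it maps $C_X$ dominantly to $C$. Its restriction to $F$ is the dominant map $F\dashrightarrow F^c$, so $C_X\neq F$. By Lemma \ref{lemadj} (3), $C_X$ is an lc center of $(F,\Delta_F)$. Hence $C\subset\Sigma_F$.\qedhere
\end{step}
\end{proof}

By Lemma \ref{lemred}, we may compute all spaces of sections on $Z$. From now on we write $L$ for $L_Z$.

\begin{cons}\label{cons}
The family over $U$ defines a morphism $U\to\sM$. If $\dim Z=\dim Y$, then $\sM$ is a point. We choose a birational morphism $\bar Y\to Y$ from a smooth projective variety, which is an isomorphism over $U$, such that
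\begin{itemize}
\item $U\to|\sM|$ extends to $\bar Y$, and
\item for each $g$-vertical prime divisor $Q\subset Z$, the center of $\ord_Q|_{\CC(Y)}$ on $\bar Y$ is a divisor.
\end{itemize}
This is possible. Indeed, $g$ is flat over $U$, so the second condition concerns only finitely many divisorial valuations, and their centers lie outside $U$.

Let $T_0\to\sM$ be a finite surjection from a scheme. The generic point of $U$ lifts to $T_0$ over a finite Galois extension of $\CC(Y)$. Let $\Gamma$ be its Galois group, and let $Y'$ be the normalization of $\bar Y$ in it. Since $T_0\to|\sM|$ is finite and $Y'$ is normal, the lift extends to a morphism $Y'\to T_0$. Let $\rho\colon Y'\to T$ be the contraction in its Stein factorization. We pull back the universal family to $h\colon(V,\Xi)\to T$ and to $h'\colon(V',\Xi')\to Y'$:
$$\xymatrix{Z\ar[d]_g&&V'\ar@{-->}[ll]\ar[r]\ar[d]^{h'}&V\ar[d]^h&\\
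Y&\bar Y\ar[l]&Y'\ar[l]\ar[r]^\rho&T\ar[r]&|\sM|.}$$
The morphism $T\to|\sM|$ is finite. We use $\Lambda$, $\Sigma$ and $\cE_m$ for the family $h$, and we put $\cE'_m=\rho^*\cE_m=h'_*\cO_{V'}(m\Lambda)$.

By Theorem \ref{thmmod} (1), the family $h'$ agrees over $U$ with the pullback of $g$. For the same reason, the resulting action of $\Gamma$ extends to $(V',\Xi')$, and hence to $\cE'_m$. The contraction $\rho$ also occurs in the Stein factorization of the $\Gamma$-invariant morphism $Y'\to|\sM|$. So $\Gamma$ acts on $T$, on $\cE_m=\rho_*\cE'_m$, and on $V=\Proj_T\bigoplus\cE_m$. The morphism $V'\to V$ is equivariant, and therefore $\Sigma$ is $\Gamma$-stable.
\end{cons}

We identify the rational sections of $g_*\cO_Z(mL)$ with the $\Gamma$-invariant rational sections of $\cE'_m$. Sections of a twist by a divisor from the base are regarded as rational sections of the untwisted sheaf. Below, $m$ is sufficiently divisible, and $l\geq0$ is such that $lM$ is integral.

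\begin{lem}\label{lemcomp}
There are a reduced divisor $B$ on $\bar Y$, disjoint from $U$, and an integer $c>0$ such that the following hold for every $\QQ$-divisor $M$ on $Y$.
\begin{enumerate}
\item Every element of $H^0(Z,mL+lM)$ is a regular section of $\cE'_m(lM)$ away from the preimage of $B$.
\item If $b\geq0$ and $m\geq cb$, then every $\Gamma$-invariant section of $\cI_\Sigma^{cb}\cdot\cO_{V'}(m\Lambda+lM+bB)$ belongs to $H^0(Z,mL+lM)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal{V}$ be the set of valuations of $\CC(V')$ which extend $\ord_Q$ for some $g$-vertical prime divisor $Q\subset Z$. Each $v\in\mathcal{V}$ is centered at prime divisors $P_v\subset\bar Y$ and $P'_v\subset Y'$.

\setcounter{step}{0}
\begin{step}
We compare the orders of vanishing on $Z$ and on $V'$. For $v\in\mathcal{V}$ extending $\ord_Q$, put $w=v|_{\CC(Y)}$ and
$$e(v)=\ld_{V',\Xi'+h'^*P'_v}(v)+\bigl(\ld_{Y,\Delta_Y}(w)-\ld_{Z,\Theta}(\ord_Q)\bigr).$$
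The first term is computed over a neighborhood of the generic point of $P'_v$ on which $Y'$ and $P'_v$ are smooth. It is non-negative by Theorem \ref{thmmod} (2).

The second term is non-negative too. Suppose that $g(Q)$ lies in a component $P$ of $\Delta_Y$ with coefficient $d$. Then $(Y,\Delta_Y+(1-d)P)$ is lc, so \eqref{star} gives
$$\ld_{Y,\Delta_Y}(w)\geq(1-d)w(P)\geq\ld_{Z,\Theta}(\ord_Q).$$
If there is no such component, then $\ld_{Y,\Delta_Y}(w)\geq1\geq\ld_{Z,\Theta}(\ord_Q)$, because $Y$ is smooth and $w$ takes integer values.

Let $\sigma\neq0$ be a rational section of $mL$, and let $\sigma'$ be the corresponding rational section of $m\Lambda$ on $V'$. Take a nonzero rational $m$-canonical form $\xi$ on $Y$. Then $\sigma\xi$ is a rational $m$-canonical form on $Z$. We compute $\wt_v(\sigma\xi)-\wt_w(\xi)$ by \eqref{eqwt} in two ways. On $(Z,\Theta)$ and $(Y,\Delta_Y)$ it equals
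$$\ord_Q(\sigma)+m\bigl(\ld_{Z,\Theta}(\ord_Q)-\ld_{Y,\Delta_Y}(w)\bigr).$$
On $(V',\Xi'+h'^*P'_v)$ and $(Y',P'_v)$ it equals $v(\sigma')+m\ld_{V',\Xi'+h'^*P'_v}(v)$, since $P'_v$ has log discrepancy zero for $(Y',P'_v)$. Therefore
\begin{equation}\label{eqcomp}
\ord_Q(\sigma)=v(\sigma')+m\,e(v),\qquad e(v)\geq0.
\end{equation}
\end{step}

\begin{step}
We define $B$. Call $v\in\mathcal{V}$ \emph{tight} if $e(v)=0$ and $v(\cI_\Sigma)=0$. Let $B$ be the sum of the prime divisors on $\bar Y$ which are not of the form $P_v$ with $v$ tight.

Suppose that a prime divisor $P$ meets $U$. Let $Q$ be the closure of $g^{-1}(P\cap U)$, and let $v$ extend $\ord_Q$. Over $U$, the family $h'$ is the pullback of $g$. So both terms of $e(v)$ vanish, and the image of the center of $v$ in $V$ contains a normal fiber. Thus $v$ is tight. It follows that $B$ is a finite sum and is disjoint from $U$.
\end{step}

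\begin{step}
We prove (1). Let $v$ be tight. It is an lc place of $(V',\Xi'+h'^*P'_v)$, and a general point $x$ of its center lies outside the preimage of $\Sigma$. In particular, the general fiber over $P'_v$ is normal. So $h'^*P'_v$ is a prime divisor over the generic point of $P'_v$. By Lemma \ref{lemadj} (2), this divisor is the only lc place whose center contains $x$. Hence $v$ is a multiple of its order function.

For $\sigma\in H^0(Z,mL+lM)$, formula \eqref{eqcomp} gives $v(\sigma')+lv(M)\geq0$. Thus $\sigma$ is a regular section of $\cE'_m(lM)$ at the generic point of $P'_v$. By $\Gamma$-invariance, the same holds at every prime divisor of $Y'$ over $P_v$. Since $Y'$ is normal and $\cE'_m$ is locally free, (1) follows.
\end{step}

\begin{step}
We prove (2). Only finitely many $v\in\mathcal{V}$ have $v(B)>0$, and none of them is tight. So we can choose $c$ such that $c\,(e(v)+v(\cI_\Sigma))\geq v(B)$ for all $v\in\mathcal{V}$. A section $\sigma$ as in (2) has no horizontal poles on $Z$. For a vertical prime divisor $Q$ and an extension $v$ of $\ord_Q$, formula \eqref{eqcomp} gives
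$$\ord_Q(\sigma)+l\ord_Q(g^*M)\geq cb\,v(\cI_\Sigma)-b\,v(B)+m\,e(v)\geq0.$$
Hence $\sigma\in H^0(Z,mL+lM)$.\qedhere
\end{step}
\end{proof}

Fix an effective ample Cartier divisor $H$ on $|\sM|$ which avoids the image of $y$. Its pullbacks to $T$, $V$ and $Y'$ are $\Gamma$-invariant. Fix also $y'\in Y'$ over $y$, and put $t=\rho(y')$. We identify $V_t=V'_{y'}=Z_y=F^c$.

\begin{proof}[Proof of Theorem \ref{thmext}]
After replacing $M$ by a $\QQ$-linearly equivalent divisor, we may assume $M\geq0$ and $y\notin\Supp M$. Let $Y^\circ\subset Y'$ be the complement of the support of $M+B+H$. It is $\Gamma$-stable and contains $y'$. We put
\begin{align*}
\cA_M&=H^0(Y^\circ,\cO)=\bigcup_kH^0(Y',k(M+B+H)),\\
\Gamma_M&=\{\gamma\in\Gamma\mid u(\gamma y')=u(y')\text{ for all }u\in\cA_M\}.
\end{align*}
The set $\Gamma_M$ is the stabilizer of a maximal ideal of $\cA_M$, so it is a subgroup. The open set $T^\circ=T\setminus\Supp H$ is affine and $\cO(T^\circ)\subset\cA_M$. Hence $\Gamma_M$ fixes $t$, and it acts on $V_t=F^c$ and on $R_m$. We define $G_M$ to be its image in $\Aut(F^c)$. In sufficiently divisible degrees the action on $R_m$ factors through $G_M$.

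First we show that $I_{m,l}\subset R_m^{G_M}$. By Lemma \ref{lemcomp} (1), an element of $H^0(Z,mL+lM)$ is a $\Gamma$-invariant element of
$$H^0(Y^\circ,\cE'_m)=H^0(T^\circ,\cE_m)\otimes_{\cO(T^\circ)}\cA_M.$$
The equality holds because $\cE_m|_{T^\circ}$ is a direct summand of a free sheaf. Evaluation at $y'$ sends $s\otimes u$ to $u(y')\,s|_{V_t}$. This map is $\Gamma_M$-equivariant by the definition of $\Gamma_M$, which gives the inclusion.

Next we construct extensions. For each $\gamma\notin\Gamma_M$, some element of $\cA_M$ takes the value $1$ at $y'$ and $0$ at $\gamma y'$. Let $u$ be the product of these elements. Then $u(\gamma y')=1$ for $\gamma\in\Gamma_M$, and $u(\gamma y')=0$ otherwise. Choose $k>0$ with $kM$ integral and $u\in H^0(Y',k(M+B+H))$. We apply Lemma \ref{lemlift} to $\mathfrak{a}=\cI_\Sigma^{ck}\cdot\cO_V(-kH)$, and with the resulting $a$ we put $\cJ=\cI_\Sigma^a\cdot\cO_{V_t}$. This ideal is $G_M$-stable. It is cosupported in $\Sigma_F$ by Lemma \ref{lemred} (3).

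Let $m\geq ck$ be sufficiently divisible, and let $x\in H^0(F^c,\cJ(m))^{G_M}$. Extend $x$ to $s\in H^0(V,\mathfrak{a}(m\Lambda))$ and put
\begin{equation}\label{eqav}
\sigma=\frac1{|\Gamma_M|}\sum_{\gamma\in\Gamma}\gamma^*(us)\ \in\ H^0\bigl(V',\cI_\Sigma^{ck}\cdot\cO_{V'}(m\Lambda+kM+kB)\bigr)^\Gamma.
\end{equation}
By Lemma \ref{lemcomp} (2), $\sigma$ belongs to $H^0(Z,mL+kM)$, and hence to $H^0(Z,mL+lM)$ for all $l\geq k$. Its value at $y'$ is $|\Gamma_M|^{-1}\sum_{\gamma\in\Gamma_M}\gamma^*x=x$. This proves the other inclusion.

The two inclusions show that, for large $m$, the ratios of elements of $I_{m,l}$ generate the field $\CC(F^c)^{G_M}$. So the group is unique.

Finally, suppose $y\notin\BB_+(M)$. Then we may choose the representative $M$ so that $M\geq A$ for an effective ample $\QQ$-divisor $A$. In this case $\cA_M$ contains the integral closure of $\cO(Y\setminus\Supp A)$ in $\CC(Y')$, and this ring separates the points over $y$. Hence $\Gamma_M$ fixes $y'$. Over $U$ we have $V'=Z\times_YY'$, with $\Gamma$ acting on the second factor. So $\Gamma_M$ acts trivially on $V'_{y'}$, and $G_M$ is trivial.
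\end{proof}

\begin{proof}[Proof of Theorem \ref{thmineq}]
We may assume $M\geq0$. Since $y$ is sufficiently general, it is admissible and lies outside $\Supp M$. For the same reason, $\dim I_{m,m}$ equals the dimension of the $\CC(Y)$-span of $H^0(X,m(L+M))$ for all sufficiently divisible $m$. We keep the notation of the preceding proof, and we may replace $k$ by any multiple. By Lemma \ref{lemgrowth} (1), the limit in (1) exists in $[0,\infty]$. We denote it by $\theta$.

\setcounter{step}{0}
\begin{step}\label{st1}
We prove (1). Put $r_m=\dim H^0(F^c,\cJ(m))^{G_M}$. The quotient map $F^c\to F^c/G_M$ has degree $|G_M|$ and $\cJ\neq0$. So asymptotic Riemann--Roch gives
\begin{equation}\label{eqr}
r_m\sim\dim R_m^{G_M}\sim P_m(F,\Delta_F)/|G_M|.
\end{equation}
Let $\sigma_{m,1},\dots,\sigma_{m,r_m}\in H^0(Z,mL+kM)$ be the extensions \eqref{eqav} of a basis. They are linearly independent over $\CC(Y)$, since their values at $y$ are independent. Hence
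$$W_m=\bigoplus_i\sigma_{m,i}\cdot H^0(Y,(m-k)M)\subset H^0(Z,m(L+M))$$
has dimension $r_mh^0((m-k)M)$. By Lemma \ref{lemgrowth} (1), $h^0((m-k)M)\sim h^0(mM)$. Thus $\theta\geq1/|G_M|$.
\end{step}

\begin{step}\label{st2}
Put $N=B+H$ on $\bar Y$. We show that $\theta>1/|G_M|$ if $\kappa(\bar Y,N)>0$.

Since $\Lambda$ is big, the sheaf $\cI_\Sigma^c\cdot\cO_V(n\Lambda-H)$ has a nonzero section $\tau$ for some sufficiently divisible $n\geq c$. Replacing $\tau$ by the product of its conjugates and $n$ by $n|\Gamma|$, we may assume that $\tau$ is $\Gamma$-invariant. Lemma \ref{lemcomp} (2) with $b=j$ gives
\begin{equation}\label{eqtau}
\tau^j\cdot H^0(\bar Y,lM+jN)\subset H^0(Z,jnL+lM).
\end{equation}

Put $\epsilon=1/(2n)$, and take a nonconstant function $\varphi\in H^0(\bar Y,pN)$ for some $p>0$. After subtracting a general constant, we may assume that $\varphi$ vanishes along a prime divisor $P\not\subset\Supp(M+N)$. Apply Lemma \ref{lemgrowth} (2) to the divisor $M+\epsilon N$, the valuation $\ord_P$, the number $\alpha=\epsilon/p$, the section $s_0=1$ and the subspaces $\varphi^{\epsilon l/p}H^0(lM)$. We obtain $\delta>0$ such that
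$$h^0(\bar Y,l(M+\epsilon N))\geq(1+\delta)h^0(Y,lM)$$
for sufficiently divisible $l$.

Take $k$ sufficiently divisible, and let $m$ be a large multiple of $k$. Put $l=m-k$, $j=\epsilon l$ and $m'=m-jn=(m+k)/2$. The $r_{m'}$ elements $\tau^j\sigma_{m',i}$ are linearly independent over $\CC(Y)$. They remain so after we add $r_m-r_{m'}$ suitable elements $\sigma_{m,i}$. Multiply the former by $H^0(\bar Y,lM+jN)$ and the latter by $H^0(Y,lM)$. By \eqref{eqtau},
$$h^0(Z,m(L+M))\geq(r_m+\delta r_{m'})\,h^0(Y,lM).$$
Since $r_{m'}/r_m\to2^{-\dim F^c}$, we conclude that $\theta>1/|G_M|$.
\end{step}

\begin{step}\label{st3}
Suppose that $\kappa(\bar Y,N)=0$. As $H$ is ample on $T$, the variety $T$ is a point. So $V'=F^c\times Y'$ and $\cE'_m=R_m\otimes\cO_{Y'}$, with the diagonal action of $\Gamma$. Lemma \ref{lemcomp} (2) with $b=0$ gives
\begin{equation}\label{eqsplit}
(R_m\otimes H^0(Y',mM))^\Gamma\subset H^0(Z,m(L+M)).
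\end{equation}
We show that $\theta>1/|G_M|$ if this inclusion is strict in some degree $n$.

In that case some $s_0\in H^0(Z,n(L+M))$, viewed as a section of $n(\Lambda+M)$ on $V'$, has a pole along $F^c\times P'$ for a prime divisor $P'\subset Y'$. Let $v$ be the restriction of $\ord_{F^c\times P'}$ to $\CC(Z)$. There is a constant $\alpha$ such that, for all $m$, the value of $v$ on a section of $m(L+M)$ equals $\alpha m$ plus its order along $F^c\times P'$ as a section of $m(\Lambda+M)$. Indeed, both functions are additive under products, and they agree on $\CC(Z)$. We have $v(s_0)<\alpha n$. By \eqref{eqav}, the poles of the elements of $W_m$ are bounded by $kB$. So $v\geq\alpha m-k\ord_{P'}(B)$ on $W_m$. Lemma \ref{lemgrowth} (2) and Step \ref{st1} now give $\theta>1/|G_M|$.

Together with Step \ref{st2}, this shows that $(f,M)$ splits if $\theta=1/|G_M|$.
\end{step}

\begin{step}
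We prove (3). Since $\cA_0\subset\cA_M$, we have $G_M\subset G_0$. If $\kappa(\bar Y,N)>0$, then $\theta>1/|G_0|$ by Step \ref{st2}, and (3) follows from \eqref{eqr} for $G_0$. If $\kappa(\bar Y,N)=0$, then $\kappa(Y',N)=0$ as well. So $\cA_0=\CC$, and $G_0$ is the image of the whole group $\Gamma$. In this case the left side of \eqref{eqsplit} contains $R_m^{G_0}\otimes H^0(Y,mM)$.
\end{step}

\begin{step}
It remains to show that $\theta\leq1/|G_M|$ if $(f,M)$ splits. In this step, $Y'$ and $\Gamma$ denote the data of Definition \ref{defsplit}. Let $\Gamma'$ be the kernel of the action of $\Gamma$ on the ring $\bigcup_mH^0(Y',mM)$, and put $\bar\Gamma=\Gamma/\Gamma'$. Apply the normal basis theorem to the fraction field of this ring, and clear an invariant denominator. We find an integer $q$ and $u\in H^0(Y',qM)$ with $\det(\gamma'\gamma u)_{\gamma,\gamma'\in\bar\Gamma}\neq0$. Then $s\mapsto\bigl(\sum_{\gamma'}\gamma'(s\cdot\gamma u)\bigr)_\gamma$ is an equivariant injection
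$$H^0(Y',mM)\hookrightarrow\CC[\bar\Gamma]\otimes H^0(Y,(m+q)M).$$
Tensoring with $R_m$ and taking invariants, we get
$$h^0(X,m(L+M))\leq\dim R_m^{\Gamma'}\cdot h^0(Y,(m+q)M).$$

On the other hand, the elements $\gamma u$ are linearly independent over $\CC(Y)$. So for $m\geq q$, the map $x\mapsto\sum_{\gamma\in\bar\Gamma}\gamma x\otimes\gamma u$ sends a basis of $R_m^{\Gamma'}$ to elements of $H^0(X,m(L+M))$ which are linearly independent over $\CC(Y)$. By the choice of $y$ and Theorem \ref{thmext},
$$\dim R_m^{\Gamma'}\leq\dim I_{m,m}\leq\dim R_m^{G_M}.$$
With \eqref{eqr} and Lemma \ref{lemgrowth} (1), this gives $\theta\leq1/|G_M|$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlog}]
We are in Setting \ref{set} with $\Delta=\Delta_X$. Put $M=K_Y+\Delta_Y$ and $G=G_M$, so that $L+f^*M=K_X+\Delta_X$. Then (2) and the equivalence in (3) are special cases of Theorem \ref{thmineq}. If $(f,M)$ splits, then the generic fiber of $g$ becomes isomorphic to the constant variety $F^c$ over $\CC(Y')$. So the general fibers of $g$ are isomorphic to $F^c$, which completes (3).

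We prove (1). The ring $I=\CC\oplus\bigoplus_{i>0}I_{im_0,im_0}$ is a quotient of a Veronese subring of the log canonical ring of $(X,\Delta_X)$. By Theorem \ref{thmgmm}, it is finitely generated. After replacing $m_0$ by a multiple, we may assume that $I$ is generated by $I_{m_0,m_0}$, that $R_{m_0}^G$ defines an embedding of $F^c/G$, and that there is a nonzero $s\in H^0(F^c,\cJ(m_0))^G$.

Let $\mathfrak{b}\subset\cO_{F^c}$ be the base ideal of $I_{m_0,m_0}$. Then $\mathfrak{b}^i$ is the base ideal of $I_{im_0,im_0}$. By Theorem \ref{thmext},
\begin{equation}\label{eqcond}
s\cdot R^G_{(i-1)m_0}\subset I_{im_0,im_0}.
\end{equation}
Hence a local equation of $s$ lies in $\mathfrak{b}^i$ for every $i$. By Krull's intersection theorem, $\mathfrak{b}=\cO_{F^c}$. We thus obtain a surjective morphism $F^c\to\Proj I\subset X^c$, which is finite because $\cO(m_0)$ is ample. It factors through the normal variety $F^c/G$. By \eqref{eqcond}, the finite morphism $F^c/G\to\Proj I$ is birational, so it is the normalization.
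\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A sufficiently general point lies outside $\BB_+(K_Y+\Delta_Y)$. So $G$ is trivial by Theorem \ref{thmext}. Under the additional hypothesis, Theorem \ref{thmlog} (2) and (3) show that the limit is greater than one.
\end{proof}

\section{Examples}\label{sec4}

The first three examples are in the situation of Conjecture \ref{conj}, with $Y$ an elliptic curve and $\Delta_Y=0$. We denote by $E$ an elliptic curve.

\begin{exam}[The group is needed]\label{ex1}
Let a cyclic group $G$ of order $n$ act freely on $E$ by translations, and faithfully on a smooth projective variety $S$ with $K_S$ ample. Consider
$$W=(S\times E)/G\longrightarrow Y=E/G.$$
Then $H^0(W,mK_W)=H^0(S,mK_S)^G$. So the group of Theorem \ref{thmlog} is $G$, and the limit is $1/n$. For $n>1$, this also shows that the direct image of $\cO_W(mK_{W/Y})$ is not generically generated for large $m$. Thus the global generation asserted in the preprint \cite{T} needs a correction of the kind given by Theorem \ref{thmext}.
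\end{exam}

\begin{exam}[The group need not come from birational self-maps of the fiber]
This example relies on the fact that lc Calabi--Yau pairs can vary birationally with trivial moduli part, a phenomenon exhibited in \cite{BFPT}. In Example \ref{ex1}, let $S=C_1\times C_2$ be a product of curves of genus at least two, with $G$ acting only on $C_1$. Let $\mathcal{N}$ be the pullback to $W$ of a line bundle of order two on $C_2$. Let $\mathcal{H}$ be very ample on $W$, and let $b\in H^0(W,\mathcal{H}^2)$ be general. Consider the $\mathbb{P}^2$-bundle over $W$ whose coordinates $x_0,x_1,x_2$ are sections of $\cO(1)$, $\cO(1)\otimes\mathcal{N}$ and $\cO(1)\otimes\mathcal{H}^{-1}$. In it we put
$$X=(x_0^2-x_1^2=bx_2^2),\qquad\Delta_X=X\cap(x_2=0).$$
Both are smooth, and adjunction shows that $2(K_X+\Delta_X)$ is the pullback of $2K_W$. Hence for $X\to Y$ we have $F^c=S$, the group is $G$, and the limit is $1/n$.

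The fiber $F$ is a conic bundle over $S$ which degenerates along the smooth ample curve $C=S\cap(b=0)$. The double cover of $C$ parametrizing the components of the degenerate conics is given by $\mathcal{N}|_C$, which is nontrivial by the Lefschetz theorem. So the Brauer class of the generic conic ramifies exactly along $C$ (cf.~\cite{AM}). Since $S$ contains no rational curves, a birational self-map of $F$ induces an automorphism of $S$. This automorphism preserves the Brauer class, and hence $C$. As $\Aut(S)$ is finite and $C$ is general in a very ample system, it is the identity. Thus all birational self-maps of $F$ act trivially on $F^c$, although $|G|$ is arbitrarily large.
\end{exam}

\begin{exam}[The ideal and the normalization are needed]
Let $X$ be the blow-up of $E\times E$ at the origin. Let $\Delta_X=C_1+C_2$, where $C_1$ and $C_2$ are the strict transforms of $E\times0$ and $0\times E$. Let $f\colon X\to E$ be induced by $(a,b)\mapsto2a+b$. The divisor $K_X+\Delta_X$ is nef with self-intersection one, and it has degree zero on $C_1$. So $X\to X^c$ is birational and contracts $C_1$. A general fiber $F=F^c$ maps birationally onto its image, and hence $G$ is trivial. But the four points of $F\cap C_1$ have the same image. Therefore the image of $F^c$ is not normal, and $I_{m,m}\neq R_m^G$ for all sufficiently divisible $m$.
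\end{exam}

\begin{exam}[Base points occur for other $M$]
Let $C$ be a smooth projective curve of genus at least two, $f\colon C\times C\to C$ a projection, and $\Delta$ the diagonal. Take $\Delta_Y=M=0$. Keel \cite[Section 3]{Ke} proved that the nef and big divisor $L$ is not semi-ample. Since $\BB_+(L)=\Delta$ and $L|_\Delta\sim0$, every section of every $mL$ vanishes on $\Delta$. So the extendable forms have a common zero on each fiber. Thus Theorem \ref{thmlog} (1) has no analogue for an arbitrary divisor $M$, while Theorem \ref{thmineq} holds for all $M$ with $\kappa(Y,M)\geq0$.
\end{exam}

\end{document}
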